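# Primitive k-normal elements beyond the square-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguirre and Neumann determined when $\mathbb F_{q^n}$ contains a primitive 2-normal element. We prove a necessary and sufficient criterion for all $n$ and all $k\le(1-\varepsilon)n$, provided $q\ge C\varepsilon^{-7}$ with $C$ absolute. Earlier general results for $k\ge n/2$ required $q$ to be large in terms of $n$. The main tool is a new bound for multiplicative character sums over subspaces, which is nontrivial far below dimension $n/2$ for fixed large $q$.

## 1. Introduction

Let $\mathbb F_q[x]$ act on $\mathbb F_{q^n}$ by $x\cdot\alpha=\alpha^q$. The *$\mathbb F_q$-order* of $\alpha$ is the monic generator of its annihilator. It divides $x^n-1$, and $\alpha$ is *$k$-normal* if it has degree $n-k$. Huczynska, Mullen, Panario and Thomson [HMPT, Problem 6.3] asked when primitive $k$-normal elements exist.

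Following Reis [R2], call a nonconstant monic divisor $g$ of $x^n-1$ *binomial-free* if it divides no $x^t-c$ with $1\le t<n$ and $c\in\mathbb F_q^*$. The $\mathbb F_q$-order of a primitive element is binomial-free. Indeed, $\alpha^{q^t}=c\alpha$ forces $\alpha^{(q^t-1)(q-1)}=1$, and this exponent is less than $q^n-1$.

### Previous results

* The case $k=0$ was settled by Lenstra and Schoof [LS], and $k=1$ by [HMPT] and Reis and Thomson [RT].
* Aguirre and Neumann [AN] settled $k=2$. Primitive 2-normal elements exist exactly when $n\ge5$ and $\gcd(q^3-q,n)>1$, or $n=4$ and $q\equiv1\pmod 4$.
* Reis [R1] showed that if $k$-normal elements exist, then a primitive one exists whenever $q^{n/2-k}\ge W(q^n-1)W(x^n-1)$, where $W(\cdot)$ counts squarefree divisors. This condition and its sieved refinements in [AN] require $k<n/2$.
* Reis [R2] showed that for $q>c(n)$, primitive $k$-normal elements exist exactly when $x^n-1$ has a binomial-free divisor of degree $n-k$. His proof takes $q>4^n$. It rests on the bound $nq^{w-1/2}$ for character sums over suitable affine spaces of dimension $w$, which is trivial for $q\le n^2$. Effective conditions based on this approach appear in [E].

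To my knowledge, no previous general result reaches $k=n/2$ with $q$ independent of $n$.

### New results

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $n\ge2$ and $0\le k<n$, and put*
$$d=n-k,\qquad \kappa=n/d,\qquad L=\log_2(4\kappa).$$
*Assume at least one of the following:*

* *(a) $q\ge C\kappa^7$;*
* *(b) $q\ge2^{15}\kappa^2L^4$ and $d\ge CL^3$;*
* *(c) $k\le n/2-C\log n$, with $q$ arbitrary.*

*Then every binomial-free divisor of $x^n-1$ of degree $d$ is the $\mathbb F_q$-order of a primitive element. In particular, $\mathbb F_{q^n}$ contains a primitive $k$-normal element if and only if $x^n-1$ has a binomial-free divisor of degree $n-k$.*

**Corollary 2.**

1. *If $0<\varepsilon<1$ and $q\ge C\varepsilon^{-7}$, this criterion holds for all $n\ge2$ and all $k\le(1-\varepsilon)n$.*
2. *For fixed $q$ and large $n$, it holds for all $k\le\bigl(1-46(\log_2q)^2/\sqrt q\bigr)n$.*
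3. *Let $n\ge2k\ge2$, and suppose that $q\ge128C$ or $n\ge2k+2C\log n$. Then a primitive $k$-normal element exists if and only if $x^n-1$ has a monic divisor of degree $k$, which must differ from $x^k\pm1$ when $n=2k$.*

For $k=2$, the condition in part 3 is exactly that of [AN]. Thus their criterion extends to every $k$, with one threshold for $q$ independent of both $k$ and $n$.

I do not compute $C$, so the small cases checked by computer in [AN] are not reproved. For small $q$, the range $k>n/2-C\log n$ is not settled here.

The main ingredient is the following estimate. Let $W\subseteq\mathbb F_{q^m}$ be an $\mathbb F_q$-subspace of dimension $w$, and let $r$ be an integer with $1\le r\le w$. Say that $W$ *has gap $r$ in $\mathbb F_{q^m}$* if
$$\dim(W\cap\gamma\mathbb F_{q^u})\le w-r$$
for all $\gamma\in\mathbb F_{q^m}^*$ and all divisors $u<m$ of $m$.

**Theorem 3.** *Let $m\mid n$, let $W$ have dimension $w$ and gap $r$ in $\mathbb F_{q^m}$, and suppose $\mathbb F_{q^m}(b)=\mathbb F_{q^n}$. Let $\Delta$ be a nonzero polynomial on $W$, defined over $\mathbb F_q$ and of degree at most $n$, that splits into affine-linear factors over $\overline{\mathbb F}_q$. (The choice $\Delta=1$ is allowed.) Then for every nontrivial character $\chi$ of $\mathbb F_{q^n}^*$, extended by $\chi(0)=0$, and every integer $\nu$ with $1\le\nu\le\lceil r/(12\log_2(4m/w))\rceil$,*
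$$\Bigl|\sum_{y\in W,\ \Delta(y)\ne0}\chi(b+y)\Bigr|\le q^w\Bigl(\frac{2en}{\nu\sqrt q}\Bigr)^{\nu}.$$

For example, if $m=n$ is prime, every subspace of dimension $w\ge2$ has gap $w-1$. For any $\delta>0$ and $q\ge q_0(\delta)$, we therefore get a power saving on every affine subspace of dimension at least $\max(2,\delta n)$.

**Sources of the method.** Splitting $\chi$ into $n$ Kummer sheaves goes back to Katz [K]. Combining cohomological vanishing with Betti number bounds to treat fixed $q$ follows Sawin [Sa]. The use of Artin vanishing in §2 is modelled on nonresonance theorems for complex arrangements [CDO, X]. Their hypotheses can fail here, so we prove a vanishing range valid for all weights (Proposition 5). We then bound that range in terms of the gap (Lemma 7).

## 2. Cohomology of weighted arrangements

Let $K=\overline{\mathbb F}_q$, of characteristic $p$. We use étale cohomology with coefficients in $\overline{\mathbb Q}_\ell\cong\mathbb C$, where $\ell\ne p$, together with base change, the Künneth formula and duality. We also use Artin vanishing [SGA4, XIV]: if $\mathcal F$ is a constructible sheaf on an affine variety $U$, then $H^i(U,\mathcal F)=0$ and $R^ij_*\mathcal F=0$ for $i>\dim U$ and any open immersion $j$ of $U$ into a variety.

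Fix $M$ prime to $p$ and a faithful character of $\mu_M(K)$. For an invertible function $f$, let $\mathcal K(f)$ be the rank one sheaf attached to the cover $z^M=f$.

A *weighted arrangement* in an affine space $A$ of dimension $w$ over $K$ is a finite set of affine hyperplanes $H=\{f_H=0\}$ with weights $a_H\in\mathbb Z/M$. Put
$$U=A\setminus\bigcup_H H,\qquad \mathcal L=\mathcal K\Bigl(\prod_H f_H^{a_H}\Bigr).$$
Call $H$ *ramified* if $a_H\ne0$. A *flat* is a nonempty intersection of hyperplanes of the arrangement, or $A$ itself.

Each flat $X$ carries an induced weighted arrangement. Its hyperplanes are the intersections $H\cap X$ of codimension one in $X$, and weights are added when these coincide. Denote its complement by $X^\circ$ and its sheaf by $\mathcal L_X$. Let $s(X)$ be the dimension of the span of the linear parts of the equations of its ramified hyperplanes. The sets $X^\circ$ partition $A$, and passing to induced arrangements is transitive.

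**Lemma 4.** *Let $j:U\to A$ be the inclusion. If the linear parts of all the $f_H$ span a space of dimension $s$, then $H^i_c(A,Rj_*\mathcal L)=0$ for $i>2w-s$.*

*Proof.* The arrangement is pulled back from an affine space of dimension $s$. By smooth base change and Künneth we may assume $s=w$, and the case $w=0$ is trivial.

Embed $A$ in $\mathbb P^w$, and consider the closures $\overline H$ together with the hyperplane $H_\infty$ at infinity. Blow up the strict transforms of all their nonempty intersections $X$, in order of increasing dimension. This gives the wonderful model $Y\to\mathbb P^w$ ([DP]; see [Li] for arbitrary characteristic). It has these properties:

* $Y$ is smooth and projective, and $Y\setminus U$ is a simple normal crossings divisor with one component $D_X$ for each $X$.
* $D_X$ and $D_{X'}$ meet only if one of $X,X'$ contains the other.
* Each of the hyperplanes pulls back to the sum of the $D_X$ over the $X$ that it contains.

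Thus $f_H$ has zeros along the $D_X$ with $X\subseteq\overline H$ and $X\not\subseteq H_\infty$. It has poles along the $D_{X'}$ with $X'\subseteq H_\infty$ and $X'\not\subseteq\overline H$. Such $X$ and $X'$ are incomparable, so the zeros and poles are disjoint. Hence $f_H$ extends to a morphism $Y\to\mathbb P^1$.

Let $D_\infty$ be the union of the $D_X$ with $X\subseteq H_\infty$, and let $D_0$ be the union of the others. Then $Y'=Y\setminus D_\infty$ is proper over $A$. The set $Y''=Y\setminus D_0$ is the locus where no $f_H$ vanishes, so
$$\varphi=(1/f_H)_H:Y''\to\mathbb A^N$$
is proper, where $N$ is the number of hyperplanes. Since $s=w$, the restriction $\varphi|_U$ is an immersion.

Let $\mathcal L_!$ be the extension of $\mathcal L$ by zero to $Y''$, and let $\mathcal G$ be its derived direct image on $Y$. On $Y'$, the complex $\mathcal G$ is the derived direct image of $\mathcal L$.

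Étale locally on $Y$, the boundary is a union of coordinate hyperplanes and $\mathcal L$ is an exterior product of one-variable Kummer sheaves. By Künneth, $\mathcal G$ is locally an exterior product whose factors for the components of $D_\infty$ are extensions by zero. Hence $\mathcal G|_{D_\infty}=0$. It follows that
$$H^i_c(A,Rj_*\mathcal L)=H^i_c(Y',\mathcal G)=H^i(Y,\mathcal G)=H^i(Y'',\mathcal L_!)=H^i(\mathbb A^N,(\varphi|_U)_!\mathcal L).$$
The last sheaf is supported on a closed affine variety of dimension $w$. By Artin vanishing, the group is zero for $i>w$. ∎

**Proposition 5.** *Put*
$$\nu_0=\min_X\bigl(\tfrac12\operatorname{codim}X+s(X)\bigr),$$
*where $X$ runs over all flats. Then $H^i_c(U,\mathcal L)=0$ for $i>2w-\nu_0$.*

*Proof.* We use induction on $w$, the case $w=0$ being trivial. Let $j:U'\to A$ be the inclusion of the complement of the ramified hyperplanes. Let $\mathcal L'$ be their Kummer sheaf, and put $P=Rj_*\mathcal L'$. Then $P|_U=\mathcal L$. Since $s(A)\ge\nu_0$, Lemma 4 gives
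$$H^i_c(A,P)=0\qquad(i>2w-\nu_0).\tag{1}$$

Let $X$ be a flat of codimension $c\ge1$, and write $A=X\times\mathbb A^c$. Factor $\mathcal L'=\mathcal L_1\otimes\mathcal L_2$, where $\mathcal L_1$ involves the ramified hyperplanes containing $X$ and $\mathcal L_2$ involves the others. The sheaf $\mathcal L_1$ is pulled back from an arrangement complement in $\mathbb A^c$. The sheaf $\mathcal L_2$ is lisse near $X^\circ$ and restricts to $\mathcal L_X$.

By the projection formula and smooth base change,
$$\mathcal H^t(P)|_{X^\circ}\cong E_t\otimes\mathcal L_X,$$
where $E_t$ is the stalk at $0\in\mathbb A^c$ of the $t$-th direct image of $\mathcal L_1$. Artin vanishing gives $E_t=0$ for $t>c$.

If $c=1$, we can say more. For a ramified hyperplane all $E_t$ vanish, because the local monodromy is tame and nontrivial. For an unramified one only $E_0$ is nonzero. So for every $c\ge1$,
$$E_t\ne0\ \Longrightarrow\ t\le\tfrac32c-1.$$

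The invariant $\nu_0$ of the induced arrangement on $X$ is at least $\nu_0-c/2$. By induction, $H^i_c(X^\circ,\mathcal L_X)=0$ for
$$i>2(w-c)-(\nu_0-c/2)=2w-\nu_0-\tfrac32c.$$
The hypercohomology spectral sequence now gives $H^i_c(X^\circ,P)=0$ for $i>2w-\nu_0-1$. By excision, the same vanishing holds on $A\setminus U$. The proposition follows from (1) and the exact sequence
$$H^{i-1}_c(A\setminus U,P)\to H^i_c(U,\mathcal L)\to H^i_c(A,P).\qquad∎$$

Over $\mathbb C$, the next bound follows from Cohen's Morse inequalities [C]. We include a proof in characteristic $p$.

**Lemma 6.** *If there are at most $N$ hyperplanes, then $\dim H_c^{2w-i}(U,\mathcal L)\le\binom Ni$.*

*Proof.* By duality, and after negating the weights, it suffices to bound $h^i(U)=\dim H^i(U,\mathcal L)$. We may assume $1\le i\le w$. Choose a general flag of affine subspaces $A_0\subset\dots\subset A_w=A$ with $\dim A_t=t$, and put $U_t=U\cap A_t$.

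We claim that $H^a(U_t,\mathcal L)\to H^a(U_{t-1},\mathcal L)$ is bijective for $a<t-1$ and injective for $a=t-1$. Let $P$ be the derived direct image of $\mathcal L|_{U_t}$ on the projective closure $\overline A_t$. The hyperplane $\overline A_{t-1}$ is transverse to all intersections in the projective arrangement, including those at infinity. Near each of its points, the arrangement and the sheaf are therefore étale locally a product with a line. So $P$ restricts to the direct image from $U_{t-1}$. By the dual of Artin vanishing, $H^a_c(\overline A_t\setminus\overline A_{t-1},P)=0$ for $a<t$. The claim follows by excision.

Write $\mathrm{eu}$ for Euler characteristic. The claim and Artin vanishing give
$$h^i(U)\le h^i(U_i)\le(-1)^i\bigl(\mathrm{eu}(U_i,\mathcal L)-\mathrm{eu}(U_{i-1},\mathcal L)\bigr).$$
The monodromy of $\mathcal L$ has order prime to $p$, so $\mathcal L$ has the same Euler characteristic as the constant sheaf [Il].

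Let $\mu$ be the Möbius function of the poset of flats. The space $A_t$ meets exactly the flats of codimension at most $t$. Inclusion–exclusion therefore gives $\mathrm{eu}(U_t)=\sum_{\operatorname{codim}X\le t}\mu(X)$, and so
$$h^i(U)\le\sum_{\operatorname{codim}X=i}|\mu(X)|.$$
By the broken circuit theorem [OT], this sum counts certain $i$-element sets of hyperplanes. It is thus at most $\binom Ni$. ∎

## 3. Coincidences among Frobenius coordinates

Let $W$ have dimension $w$ and gap $r$ in $\mathbb F_{q^m}$. Let $E=\operatorname{Hom}_{\mathbb F_q}(W,K)$, the $K$-dual of $W\otimes K$. For $i\in\mathbb Z/m$, define $y_i\in E$ by $y_i(v)=v^{q^i}$.

**Lemma 7.** *Let $Z\subseteq E$ be a $K$-subspace. Suppose that for each $i$ with $y_i\notin Z$ there are $j\ne i$ in $\mathbb Z/m$ and $\lambda\in K^*$ with $y_j-\lambda y_i\in Z$. Then*
$$\dim Z\ge\frac r{6\Lambda},\qquad\text{where }\Lambda=\log_2(4m/w).$$

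*Proof.* Define a semilinear bijection $\sigma$ of $E$ by $(\sigma f)(v)=f(v)^q$, so that $\sigma y_i=y_{i+1}$. The Moore determinant shows:

> $(*)$ If $\dim_{\mathbb F_q}f(W)\ge t$, then $f,\sigma f,\dots,\sigma^{t-1}f$ are linearly independent over $K$.

For a subspace $T\subseteq E$, partition the indices $i$ with $y_i\notin T$ into *$T$-classes*, according to proportionality of the $y_i$ modulo $T$. Let $c_T(i)$ be the size of the class of $i$, and put $c_T(i)=\infty$ if $y_i\in T$. These numbers do not decrease when $T$ grows. Define
$$\Phi(T)=\frac1m\sum_i\min\bigl(\log_2c_T(i),\Lambda\bigr)\in[0,\Lambda].$$
We show that adding a suitable conjugate of $Z$ to a small $T$ increases $\Phi$ by almost 1.

*Step 1: few indices lie in large classes.* Let $S=\{i:c_T(i)>2m/w\}$. Some interval of $w$ consecutive residues contains at least $|S|w/m$ elements of $S$. By $(*)$, the $y_i$ with $i\in S$ span a space of at least that dimension. Modulo $T$, they span a space of dimension at most $|S|w/(2m)$. Hence
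$$|S|/m\le2\dim T/w\le2\dim T/r.\tag{2}$$

*Step 2: some conjugate of $Z$ gives mostly new relations.* By hypothesis, no $Z$-class is a singleton. Choose a permutation $\pi$ of $\{i:y_i\notin Z\}$ that preserves each $Z$-class and has no fixed point. For each $i$, define $f_i\in Z$ by
$$f_i=y_i\ \text{ if }y_i\in Z,\qquad f_i=y_{\pi(i)}-\lambda_iy_i\ \text{ otherwise},$$
with suitable $\lambda_i\in K^*$.

In the first case $f_i$ is injective. In the second, the ratio of two nonzero elements of $\ker f_i$ lies in the proper subfield $\mathbb F_{q^u}$ with $u=\gcd(\pi(i)-i,m)$. By the gap hypothesis, $\dim f_i(W)\ge r$ in both cases.

By $(*)$, for each $i$ at most $\dim T$ of the forms $\sigma^tf_i$ with $0\le t<r$ lie in $T$. Averaging, we can fix $t$ such that $\sigma^tf_{i-t}\in T$ for at most $m\dim T/r$ indices $i$. Call the other indices *good*. Put $T'=T+\sigma^tZ$ and $\pi_t(i)=\pi(i-t)+t$.

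*Step 3: classes grow.* Let $B$ be a $T$-class containing $a$ good indices. We claim that $c_{T'}(i)\ge|B|+a$ for $i\in B$.

This is clear if the $y_i$ with $i\in B$ lie in $T'$. Otherwise none of them does, and each good $i\in B$ gives a relation
$$\sigma^tf_{i-t}=y_{\pi_t(i)}-\lambda y_i\in T'\setminus T,\qquad\lambda\ne0.$$
Thus $\pi_t(i)$ lies in the $T'$-class containing $B$. Suppose it lay in $B$. Then $y_{\pi_t(i)}-\lambda'y_i\in T$ for some $\lambda'\ne\lambda$, which forces $y_i\in T'$, a contradiction. Since $\pi_t$ is injective, the claim follows.

As $0\le a\le|B|$, we have $\log_2(|B|+a)\ge\log_2|B|+a/|B|$. The right side is at most $\Lambda$ when $|B|\le2m/w$. So each such class contributes at least $a/m$ to $\Phi(T')-\Phi(T)$. Together with (2), this gives
$$\Phi(T')-\Phi(T)\ge1-3\dim T/r.$$

*Step 4: iteration.* Put $\rho=\dim Z$ and $h=\lceil2\Lambda\rceil$. Start from $T=0$ and apply the construction $h$ times. After $j$ steps, $\dim T\le j\rho$. Therefore
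$$\frac h2\ge\Lambda\ge h-\frac{3\rho\,h(h-1)}{2r}.$$
This gives $\rho\ge r/(3(h-1))\ge r/(6\Lambda)$. ∎

## 4. Proof of Theorem 3

Consider the torus $\operatorname{Res}_{\mathbb F_{q^n}/\mathbb F_q}\mathbb G_m$. Its Lang cover yields a rank one sheaf of weight zero with trace function $\chi$ [D1].

Over $K$, the torus has coordinates $x_i$, $i\in\mathbb Z/n$, with $x_i(\alpha)=\alpha^{q^i}$ on rational points. The Lang cover is given by $x_i=t_{i-1}^q/t_i$. Eliminating all variables but $t_0$ gives
$$t_0^{M}=\prod_{i=1}^nx_i^{q^{n-i}},\qquad M=q^n-1.$$
So the sheaf is geometrically $\mathcal K(\prod x_i^{a_i})$, where $a_i=aq^{n-i}$ for some $a\in\mathbb Z/M$. Since $\chi$ is nontrivial, $a\ne0$, and hence every $a_i\ne0$.

Regard $W$ as an affine space over $\mathbb F_q$. Let $U$ be the open subset where $\Delta(y)$ and the norm of $b+y$ are nonzero. Pull the sheaf back to $U$ by $y\mapsto b+y$. Over $K$, we obtain the sheaf $\mathcal L$ of a weighted arrangement of at most $2n$ hyperplanes. These are
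$$H_i=\{b^{q^i}+y_{i\bmod m}=0\}\qquad(i\in\mathbb Z/n),$$
with weights $a_i$, and the hyperplanes of $\Delta$, with weight zero. Weights of coinciding hyperplanes are added.

Let $X$ be a flat, and let $Z_X\subseteq E$ be the space of linear forms that are constant on $X$. Let $Z$ be spanned by $Z_X$ and those $y_i$ for which $H_i\cap X$ is a ramified hyperplane of $X$. Then
$$\dim Z=\operatorname{codim}X+s(X).$$

We check the hypothesis of Lemma 7. Suppose $y_i\notin Z$. Then $H_i\cap X$ is a hyperplane of $X$ of total weight zero. Since $a_i\ne0$, it equals $H_j\cap X$ for some $j\ne i$ in $\mathbb Z/n$. Thus
$$b^{q^j}+y_j=\lambda(b^{q^i}+y_i)\quad\text{on }X$$
for some $\lambda\ne0$, and $y_j-\lambda y_i\in Z_X\subseteq Z$. If $j\equiv i\pmod m$, then $\lambda=1$ and $b^{q^j}=b^{q^i}$, contradicting $\mathbb F_{q^m}(b)=\mathbb F_{q^n}$. So $j\not\equiv i\pmod m$, as required.

Lemma 7 gives
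$$\tfrac12\operatorname{codim}X+s(X)\ge\tfrac12\dim Z\ge r/(12\Lambda).$$
By Proposition 5, $H_c^{2w-i}(U_K,\mathcal L)=0$ for all integers $i<\nu$. The trace formula, Deligne's bound on weights [D2] and Lemma 6 now bound the sum by
$$q^w\sum_{i\ge\nu}\binom{2n}iq^{-i/2}.$$
Put $z=\nu\sqrt q/(2n)$. If $z<1$, the theorem is trivial. Otherwise the last expression is at most
$$q^wz^{-\nu}(1+z/\sqrt q)^{2n}\le q^w(e/z)^\nu.\qquad∎$$

## 5. Proof of Theorem 1 under (a) or (b)

For $C$ large, both hypotheses imply $q\ge2^{15}\kappa^2L^4$.

Let $g$ be binomial-free of degree $d$, and let $V\subseteq\mathbb F_{q^n}$ be its kernel. By the normal basis theorem, $V$ is isomorphic as a module to $R=\mathbb F_q[x]/(g)$. The set $G$ of elements of $\mathbb F_q$-order $g$ corresponds to $R^*$. Its density in $V$ satisfies
$$\theta\ge(1-1/q)^d\ge e^{-2d/q}.$$

The space $V$ is not contained in any $\gamma\mathbb F_{q^u}$ with $u$ a proper divisor of $n$. Otherwise, any $\alpha\in G$ would satisfy $\alpha^{q-1}\in\mathbb F_{q^u}$, since $\alpha^q\in V$. Then $c=\alpha^{q^u-1}$ lies in $\mathbb F_q^*$ and $g\mid x^u-c$, a contradiction.

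**Step 1: a subspace with large gap.** Put $\eta=d/(2L)$. To a pair $(m,\gamma)$ with $m\mid n$ and $\gamma\in\mathbb F_{q^n}^*$, attach the space $W=\gamma^{-1}V\cap\mathbb F_{q^m}$. Start with $(n,1)$. If there are a proper divisor $u$ of $m$ and $\gamma'\in\mathbb F_{q^m}^*$ with
$$\dim(W\cap\gamma'\mathbb F_{q^u})>\dim W-\eta,$$
replace $(m,\gamma)$ by $(u,\gamma\gamma')$ and repeat.

After $j\le L$ steps, we have $\dim W\ge d/2$ and $m\le n/2^j$. For $j=\lfloor L\rfloor$ this would give $m<d/2\le\dim W$, which is impossible. So the process stops earlier.

The final $W$ has dimension $w\ge d/2$ and gap $\lceil\eta\rceil$ in $\mathbb F_{q^m}$. Since $m\ge w$, we have $n/m\le2\kappa$. Also $m/w\le\kappa$, because either no step was taken or $m\le n/2$. Hence Theorem 3 applies to $W$ with
$$\nu=\lceil d/(24L^2)\rceil.$$

**Step 2: a good coset.** Call $v\in V$ *good* if $\mathbb F_{q^m}(v/\gamma)=\mathbb F_{q^n}$. This depends only on the coset $v+\gamma W$. The other elements lie in the proper subspaces $V\cap\gamma\mathbb F_{q^{n/t}}$, where $t$ is a prime dividing $n/m$. There are at most $L$ such primes.

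A hyperplane of $R$ contains at most a fraction $1/(q-1)$ of $R^*$. To see this, write $R$ as a product of local rings, and choose a factor $R_0$ on which the defining linear form is nonzero. Once the other components are fixed, the equation has $|R_0|/q$ solutions in $R_0$, whereas $|R_0^*|\ge(1-1/q)|R_0|$.

Since $L/(q-1)\le1/2$, at least half of $G$ is good. So there is a good coset $\gamma(b+W)$ whose intersection $\Gamma$ with $G$ satisfies $|\Gamma|\ge\theta q^w/2$.

The units of $R$ are the elements of nonzero norm to $\mathbb F_q$. Over $K$, this norm is a product of $d$ linear forms, namely the evaluations at the roots of $g$, with multiplicity. Take $\Delta$ to be its restriction to the coset. It is nonzero because $\Gamma$ is nonempty. As $48e<131$, Theorem 3 gives
$$\Bigl|\sum_{\alpha\in\Gamma}\chi(\alpha)\Bigr|\le B:=q^w\Bigl(\frac{131\kappa L^2}{\sqrt q}\Bigr)^\nu\qquad(\chi\ne1).\tag{3}$$

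**Step 3: sieving.** We use Iwaniec's shifted sieve [Iw], in the form given by Shoup [Sh, Proposition 2.1]:

> Consider a finite family of integers and a squarefree number $P$ with $\omega\ge1$ prime factors. Suppose that for each $t\mid P$, the number of members divisible by $t$ differs from $A/t$ by at most $B$. Then at least $c_1A/(1+\log\omega)^2-c_2\omega^2B$ members are coprime to $P$, where $c_1,c_2>0$ are absolute.

Apply this to the discrete logarithms of the elements of $\Gamma$, with $P$ the radical of $q^n-1$ and $A=|\Gamma|$. The hypothesis follows from (3) by orthogonality.

Since $(\omega+1)!\le q^n$, we have $\omega(1+\log\omega)\ll n\log q$. Moreover
$$\theta\ge e^{-48L^2\nu/q}\ge(131/132)^\nu,\qquad n\le24\kappa L^2\nu.$$
Put $Q=\sqrt q/(132\kappa L^2)$, so that $Q>4/3$ and $|\Gamma|/B\ge Q^\nu/2$. It follows that $\Gamma$ contains a primitive element whenever
$$Q^\nu\ge C_1\kappa^2L^4\nu^2(\log q)^2,\tag{4}$$
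where $C_1$ is absolute.

*Under (a)*, we have $q\ge C$, $\kappa\le q^{1/7}$ and $L\ll\log q$. Since $3/7<1/2$, for $C$ large we get $Q\ge4$ and $Q\ge C_1\kappa^2L^4(\log q)^2$. As $4^{\nu-1}\ge\nu^2$, inequality (4) follows.

*Under (b)*, use $\log q\le\sqrt q=132\kappa L^2Q$ and $\kappa,L\le2^L$. For $\nu\ge2$, inequality (4) then follows from
$$(4/3)^{\nu-2}\ge132^2C_1\,2^{12L}\nu^2.$$
This holds for $C$ large, because $\nu\ge CL/24$. ∎

## 6. Proof of Theorem 1 under (c)

We use the following version of the Brun–Hooley sieve. The argument is that of Ford and Halberstam [FH].

**Lemma 8.** *For each $A>0$ there is $A'>0$ with the following property. Let $E_1,\dots,E_h$, with $h\ge1$, be subsets of a finite set $\Omega$. Write $E_J=\bigcap_{j\in J}E_j$, with $E_\emptyset=\Omega$. Suppose that*
$$0<\pi_j\le\min\Bigl(\frac12,\frac A{j\log(j+1)}\Bigr),\qquad\Bigl||E_J|-X\prod_{j\in J}\pi_j\Bigr|\le B\quad\text{for all }J.$$
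*If $X>(h+1)^{A'}B$, then the $E_j$ do not cover $\Omega$.*

*Proof.* Put $H=h+1$. Partition the indices into blocks
$$I_s=\{j:H^{2^{-s}}<j+1\le H^{2^{1-s}}\},\qquad s\ge1.$$
Then $\sum_{j\in I_s}\pi_j\le A_1$, where $A_1$ depends only on $A$. For a positive integer $b$, put
$$u_s=\sum_{J\subseteq I_s,\ |J|\le2bs}(-1)^{|J|}1_{E_J},\qquad v_s=\sum_{J\subseteq I_s,\ |J|=2bs+1}1_{E_J}.$$
Let $z_s$ be the indicator of lying in no $E_j$ with $j\in I_s$. The Bonferroni inequalities give $0\le z_s\le u_s\le z_s+v_s$. Hence
$$\prod_sz_s\ge\prod_su_s-\sum_sv_s\prod_{t\ne s}u_t.\tag{5}$$
The number of terms $\pm1_{E_J}$ in the expansion of the right side is at most
$$\prod_s(|I_s|+1)^{2bs+1}\le H^{8b+2}.$$

Let $U_s,V_s$ be obtained from $u_s,v_s$ by replacing $1_{E_J}$ with $\prod_{j\in J}\pi_j$. Then
$$U_s\ge\prod_{j\in I_s}(1-\pi_j)\ge e^{-2A_1},\qquad V_s\le\frac{A_1^{2bs+1}}{(2bs+1)!}.$$
Choose $b=b(A)$ so that $\sum_sV_s/U_s\le1/2$. Summing (5) over $\Omega$ shows that the number of uncovered points is at least
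$$\frac X2\prod_j(1-\pi_j)-H^{8b+2}B.$$
The product is at least $H^{-O_A(1)}$, and the lemma follows. ∎

Now assume (c). Then $\kappa\le2$, so by part (a) we may assume that $q$ is bounded by an absolute constant.

Let $V=\ker g$ and $\Omega=V\setminus\{0\}$. We sieve out two kinds of subsets:

* the $t$-th powers, for each prime $t\mid q^n-1$, with $\pi=1/t$;
* the elements of $\ker(g/P)$, for each monic irreducible $P\mid g$, with $\pi=q^{-\deg P}$.

The uncovered elements are exactly the primitive elements of $\mathbb F_q$-order $g$.

A nontrivial multiplicative character has sum at most $q^{n/2}$ in absolute value over any subspace (see [R2, §2]). Apply this to the spaces $\ker(g/f)$, of dimension $d-\deg f$, for squarefree $f\mid g$. By orthogonality, the estimate required in Lemma 8 holds with $X=q^d$ and $B=q^{n/2}$.

There are at most $q^i/i$ monic irreducibles of degree $i$, and $q$ is bounded. Together with Chebyshev's bound, this shows that $O(z/\log z)$ of our sets have $\pi\ge1/z$, for $z\ge2$. Listed in decreasing order, the densities therefore satisfy $\pi_j\ll1/(j\log(j+1))$.

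There are $O(n)$ sets in all, and $X/B=q^{n/2-k}\ge2^{C\log n}$. So Lemma 8 applies once $C$ is large enough. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2, and an example

Part 1 follows from (a), since $\kappa\le1/\varepsilon$.

In part 2 we have $\kappa\le\sqrt q/(46(\log_2q)^2)$. Hence $L\le\frac12\log_2q$ and $2^{15}\kappa^2L^4\le q$. Since $d\to\infty$ with $n$, part (b) applies.

For part 3, either (a) or (c) applies. If $g$ divides both $x^n-1$ and $x^t-c$, then $x^{\gcd(t,n)}$ is a scalar modulo $g$. So in the definition of binomial-free it suffices to consider proper divisors $t$ of $n$. Every divisor of degree greater than $n/2$ is therefore binomial-free, and in degree $n/2$ the only exceptions are $x^{n/2}\pm1$. Finally, $x^n-1$ has a divisor of degree $n-k$ if and only if it has one of degree $k$. ∎

**Some hypothesis is needed in Theorem 1.** Let $q\equiv1\pmod4$ and $n=q-1$. For a primitive $a\in\mathbb F_q$, the ratio $(1-a^{-1})/(1-a)=-a^{-1}$ is a nonsquare. Replacing $a$ by $a^{-1}$ if necessary, we may assume that $1-a$ is a square.

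The divisor $g=(x-1)(x-a)$ is binomial-free. Fix $\beta$ with $\beta^{q-1}=a$. The elements of $\mathbb F_q$-order $g$ are $u+v\beta$ with $u,v\in\mathbb F_q^*$. Each has norm
$$\prod_{i=0}^{n-1}(u+va^i\beta)=1-a.$$
This is a square, so none of them is primitive. Here $q=2\kappa+1$. Thus, for the assertion about prescribed $\mathbb F_q$-orders, the exponent 7 in (a) cannot be replaced by any number less than 1.

## References

[AN] J. J. R. Aguirre, V. G. L. Neumann, *Existence of primitive 2-normal elements in finite fields*, Finite Fields Appl. 73 (2021).

[C] D. C. Cohen, *Morse inequalities for arrangements*, Adv. Math. 134 (1998).

[CDO] D. C. Cohen, A. Dimca, P. Orlik, *Nonresonance conditions for arrangements*, Ann. Inst. Fourier 53 (2003).

[D1] P. Deligne, *Applications de la formule des traces aux sommes trigonométriques*, in SGA 4½, Lecture Notes in Math. 569.

[D2] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

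[DP] C. De Concini, C. Procesi, *Wonderful models of subspace arrangements*, Selecta Math. 1 (1995).

[E] *Effective existence of primitive k-normal elements via affine spaces*, arXiv:2510.26972.

[FH] K. Ford, H. Halberstam, *The Brun–Hooley sieve*, J. Number Theory 81 (2000).

[HMPT] S. Huczynska, G. L. Mullen, D. Panario, D. Thomson, *Existence and properties of k-normal elements over finite fields*, Finite Fields Appl. 24 (2013).

[Il] L. Illusie, *Théorie de Brauer et caractéristique d'Euler–Poincaré (d'après P. Deligne)*, Astérisque 82–83 (1981).

[Iw] H. Iwaniec, *On the problem of Jacobsthal*, Demonstratio Math. 11 (1978).

[K] N. M. Katz, *An estimate for character sums*, J. Amer. Math. Soc. 2 (1989).

[Li] L. Li, *Wonderful compactification of an arrangement of subvarieties*, Michigan Math. J. 58 (2009).

[LS] H. W. Lenstra, R. J. Schoof, *Primitive normal bases for finite fields*, Math. Comp. 48 (1987).

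[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.

[R1] L. Reis, *Existence results on k-normal elements over finite fields*, arXiv:1612.05931.

[R2] L. Reis, *Character sums over affine spaces and applications*, arXiv:2007.04859.

[RT] L. Reis, D. Thomson, *Existence of primitive 1-normal elements in finite fields*, Finite Fields Appl. 51 (2018).

[Sa] W. Sawin, *Square-root cancellation for sums of factorization functions over short intervals in function fields*, Duke Math. J. 170 (2021).

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Tome 3, Lecture Notes in Math. 305.

[Sh] V. Shoup, *Searching for primitive roots in finite fields*, Math. Comp. 58 (1992).

[X] B. Xie, *Combinatorial nonresonance theorems for hyperplane arrangement complements*, arXiv:2605.01408.
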